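\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\SetAlgorithmName{Strategy}{Strategy}{List of Strategies}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EX}{\mathbb{E}}
\newcommand{\PS}{\pi_{\textsc{price}}}

\title{Pandora's Box Over Time by Backward Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the Pandora's Box problem, a searcher pays to learn the random rewards of some of $n$ boxes and then keeps one reward. Amanatidis et al.\ introduced an extension, Pandora's Box Over Time, in which costs and distributions change from round to round, inspections take time, and observed rewards may decay. Their main theorem is an efficient $21.3$-approximation, proved through an adaptivity gap, submodular maximization, contention resolution schemes, and a prophet inequality. We give a short, self-contained proof that uses none of these results and lowers the factor to $3$. A single backward recursion, that of optimal stopping with a price added for each box, produces a strategy and a number $\tau_1$. The strategy earns at least $\tau_1$ by induction, and no strategy earns more than $3\tau_1$ by a telescoping sum.
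\end{abstract}

\section{Introduction}\label{sec:intro}

The Pandora's Box problem of \citet{Weitzman79} is the basic model of costly search. Each of $n$ boxes holds an independent random reward, which is revealed for a fee. The searcher opens boxes one at a time, stops when she wishes, and receives the best reward she has seen, less the fees she has paid. An index rule solves this problem exactly, but only in a world that waits for the searcher. An employer's candidates, in contrast, are free on different days, need interviews of different lengths, and lose interest when they are kept waiting.

\citet{Amanatidis25} model such effects in the \emph{Pandora's Box Over Time} problem. The problem is NP-hard, and their main result (Theorem~3.1 of their paper) is that a $21.3$-approximation to the optimal adaptive strategy can be computed efficiently. The purpose of this paper is to give an elementary proof of that result.

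\smallskip
\noindent\textbf{Our Contribution.}
We analyze one deterministic strategy, which is computed from $nH$ single-variable expectations, where $H$ is the time horizon.
\begin{itemize}
\item The strategy is a $3$-approximation for Pandora's Box Over Time, with no restriction on the instance (Theorem~\ref{thm:main}). Like the strategy of \citet{Amanatidis25}, it follows a fixed schedule and adapts only its decision to stop. The proof consists of two short lemmata and invokes no outside result.
\item The same factor holds with instant inspection and with time slots, for which \citet{Amanatidis25} obtain $4+\varepsilon$. It improves to $2$ when a reward must be accepted or lost on the spot (Section~\ref{sec:special}).
\end{itemize}

\noindent\textbf{Technical Challenges and Techniques.}
Suppose that rewards had to be accepted on the spot and that boxes could be inspected repeatedly. The current round would then be the only state, and backward induction would find the value $\tau_t$ of playing from round $t$ onward. The obstacle is that a box can be used only once, so the true state also includes the set of used boxes.

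We replace this set by one price per box. Whenever a box raises the value in the backward induction, its price goes up by the same amount, and it must pay that price to be considered in any earlier round. The prices are high enough that losing a set of boxes lowers the guarantee of our strategy by at most their total price. They are also low enough to sum to $\tau_1$. An arbitrary strategy can therefore gain at most $\tau_1$ from the rounds it uses, $\tau_1$ from the boxes it uses, and $\tau_1$ from holding on to an earlier reward.

\smallskip
\noindent\textbf{Further Related Work.}
The closest recent work is by \citet{Qin26}. They obtain a $2$-approximation for the special case with deadlines \citep{Berger24}, in which inspection is instant and costs and distributions are fixed. Their proof already avoids adaptivity gaps and submodular maximization, by bounding the adaptive optimum by a threshold plus the surplus of the inspected boxes. The first step of our Lemma~\ref{lem:upper} is this bound, with thresholds that vary over time. The decomposition goes back to the prophet inequality of \citet{SamuelCahn84}, and related bounds appear in \citet{GallegoSegev22}, \citet{BrownUru24}, and \citet{Kishore26}.

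Our recursion draws on two other sources. Recording residual gains in one pass and selecting greedily in the opposite direction is the two-phase, or local-ratio, method for job interval selection of \citet{BermanDasGupta00} and \citet{BarNoy01}. Bounding the value of a policy by a linear function of the remaining resources, with coefficients computed backward in time, is the method of \citet{Rusmevichientong20} in revenue management. What we add is the observation that one such recursion can choose the schedule and the stopping rule together, while also bounding the optimum.

\smallskip
\noindent\textbf{Comparison with Earlier Proofs.}
\citet{Amanatidis25} pass to a constrained proxy instance and remove its costs with reservation values. They then lose a factor of $2$ to the adaptivity gap of \citet{Bradac19}, a factor of $5.32$ to submodular maximization over hypergraph matchings (continuous greedy followed by two composed contention resolution schemes), and a factor of $2$ to a prophet inequality. We know of no other proof for the general model.

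The proof of \citet{Qin26} for deadlines uses reservation values, an exact scheduling algorithm for each candidate threshold, and a fixed point that balances the threshold against the surplus, found by bisection or linear programming. In the general model their scheduling subproblem becomes job interval selection, which is NP-hard, so an extension along those lines would also have to import an approximation algorithm. The proof below has no scheduling subroutine and no search for a threshold, and it does not rely on reservation values.

\section{Model and Preliminaries}\label{sec:prelims}

We work in the model of \citet{Amanatidis25}. An instance has boxes $[n]=\{1,\dots,n\}$ and a horizon $H$. Starting an inspection of box $i$ in round $t\ge1$ costs $\bar c_i(t)\ge0$ and reveals a reward $V_{it}\ge0$. The rewards are independent, with known distributions of finite mean, and $V_{it}=0$ for $t>H$.\footnote{If inspections must also \emph{finish} by round $H$, set $V_{it}=0$ whenever $t+p_i>H$. Our strategy never inspects a reward that is identically zero; see Section~\ref{subsec:slots}.} The $nH$ distributions with $t\le H$ are part of the input. Box $i$ has an integer processing time $p_i\ge0$. Its inspection occupies rounds $t,\dots,t+p_i$, so the first round in which another inspection can start is
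\[
s(i,t):=t+p_i+1.
\]
A reward $x$ from box $i$ that is collected $d$ rounds after the inspection ends is worth $\bar v_i(x,d)$, where $0\le \bar v_i(x,d)\le \bar v_i(x,0)=x$.

A strategy $\pi$ uses its past observations to decide when to inspect, stay idle, or halt. It inspects each box at most once, and it may halt as early as the last round of its final inspection. If it inspects the boxes $i\in S$ starting in rounds $t_i$ and halts in round $T$, its utility is
\[
u(\pi)=\max_{i\in S}\bar v_i\big(V_{it_i},\,T-t_i-p_i\big)-\sum_{i\in S}\bar c_i(t_i),
\]
where an empty maximum is $0$. We call $\pi$ an \emph{$\alpha$-approximation} if $\alpha\,\EX[u(\pi)]\ge\EX[u(\pi')]$ for every strategy $\pi'$. We write $x^+=\max\{x,0\}$.

We access the distributions only through expectations $\EX[\max\{V_{it},x\}]$ with $x\ge0$. For explicitly given distributions these are finite sums. The value oracle assumed by \citet{Amanatidis25} suffices as well; the routine check is in Appendix~\ref{app:computation}.

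\section{A 3-Approximation for Pandora's Box Over Time}\label{sec:general}

In this section we prove the theorem of \citet{Amanatidis25} with $3$ in place of $21.3$.

\begin{theorem}\label{thm:main}
For every instance of Pandora's Box Over Time, $\PS$ (Strategy~\ref{str:price}) is a $3$-approximation. It is computed with $nH$ evaluations of the form $\EX[\max\{V_{it},x\}]$ and $O(nH)$ further arithmetic operations and comparisons.
\end{theorem}

Section~\ref{subsec:prices} defines the recursion and shows that no strategy earns more than $3\tau_1$. Section~\ref{subsec:strategy} turns the recursion into a strategy that earns at least $\tau_1$.

\subsection{Thresholds and Prices}\label{subsec:prices}

\begin{definition}\label{def:recursion}
For $t>H$, set the \emph{threshold} $\tau_t$ and all \emph{prices} $\lambda_t(i)$ to $0$. For $t=H,\dots,1$, compute
\begin{equation}\label{eq:Q}
Q_{it}:=\EX\big[\max\{V_{it},\tau_{s(i,t)}\}\big]-\bar c_i(t)-\lambda_{t+1}(i)\qquad\text{for all } i\in[n].
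\end{equation}
Let $i_t$ be the smallest index $i$ maximizing $Q_{it}$, and set
\[
\tau_t:=\max\{\tau_{t+1},\,Q_{i_tt}\},
\qquad
\lambda_t(i):=
\begin{cases}
\lambda_{t+1}(i)+\tau_t-\tau_{t+1}&\text{if } i=i_t,\\
\lambda_{t+1}(i)&\text{otherwise.}
\end{cases}
\]
\end{definition}

For $A\subseteq[n]$, write $\lambda_t(A)=\sum_{i\in A}\lambda_t(i)$. By construction, thresholds and prices are non-negative and non-increasing in $t$. Each increment of the threshold is added to exactly one price, so $\lambda_t([n])=\tau_t$.

\begin{lemma}\label{lem:upper}
Every strategy $\pi$ satisfies $\EX[u(\pi)]\le3\tau_1$.
\end{lemma}

\begin{proof}
Let $I_{it}$ indicate that $\pi$ starts inspecting box $i$ in round $t$. Sums over $(i,t)$ range over $[n]\times[H]$, since later inspections bring no reward and can only add cost. Discounting never increases a reward, and $V_{it}\le\tau_1+(V_{it}-\tau_{s(i,t)})^+$. Hence, in every realization,
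\begin{equation}\label{eq:pointwise}
u(\pi)\le\tau_1+\sum_{i,t}I_{it}\Big((V_{it}-\tau_{s(i,t)})^+-\bar c_i(t)\Big).
\end{equation}
By \eqref{eq:Q} and $Q_{it}\le\tau_t$,
\[
\EX\big[(V_{it}-\tau_{s(i,t)})^+\big]-\bar c_i(t)
=Q_{it}-\tau_{s(i,t)}+\lambda_{t+1}(i)
\le\tau_t-\tau_{s(i,t)}+\lambda_1(i).
\]
The decision $I_{it}$ is made before $V_{it}$ is seen, so the two are independent. Taking expectations in \eqref{eq:pointwise} therefore gives
\begin{equation}\label{eq:three}
\EX[u(\pi)]\le\EX\bigg[\tau_1+\sum_{i,t}I_{it}\big(\tau_t-\tau_{s(i,t)}\big)+\sum_{i,t}I_{it}\,\lambda_1(i)\bigg].
\end{equation}
The difference $\tau_t-\tau_{s(i,t)}$ is the sum of the non-negative terms $\tau_k-\tau_{k+1}$ over the rounds $k$ that the inspection occupies. No round is occupied twice, so the first sum in \eqref{eq:three} is at most $\sum_{k\ge1}(\tau_k-\tau_{k+1})=\tau_1$. No box is inspected twice, so the second sum is at most $\lambda_1([n])=\tau_1$.
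\end{proof}

\subsection{The Order-Non-Adaptive Strategy}\label{subsec:strategy}

Whenever it is free in round $t$, our strategy inspects box $i_t$, provided that this box raised the threshold in that round and is still unused. It accepts the reward if it exceeds the threshold of the next free round. Observed rewards affect only the decision to halt, so the schedule is known in advance.

\begin{algorithm}[ht]
\caption{$\PS$}\label{str:price}
\tcp{Phase 1: backward pass}
Compute the thresholds $\tau_t$ and the boxes $i_t$ of Definition~\ref{def:recursion}.\;
\tcp{Phase 2: forward pass; $A$ is the set of used boxes}
Set $t=1$ and $A=\emptyset$.\;
\While{$t\le H$}{
  Set $i=i_t$ and $s=s(i,t)$.\;
  \eIf{$\tau_t>\tau_{t+1}$ and $i\notin A$}{
    Inspect box $i$, starting in round $t$.\;
    \lIf{$V_{it}>\tau_s$}{accept $V_{it}$ and \textbf{halt} in round $t+p_i$}
    Set $A=A\cup\{i\}$ and $t=s$.\;
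  }{
    Stay idle and set $t=t+1$.\;
  }
}
\textbf{halt}\;
\end{algorithm}

\begin{lemma}\label{lem:lower}
The strategy $\PS$ satisfies $\EX[u(\PS)]\ge\tau_1$.
\end{lemma}

\begin{proof}
Start the loop from an arbitrary state $(t,A)$, and let $W_t(A)$ be the expectation of the accepted reward ($0$ if there is none) minus the costs paid from then on. An accepted reward is undiscounted when the strategy halts, and discounted rewards are non-negative, so $\EX[u(\PS)]\ge W_1(\emptyset)$. It thus suffices to prove, by backward induction on $t$, that
\[
W_t(A)\ge\tau_t-\lambda_t(A)\qquad\text{for all }A\subseteq[n].
\]
For $t>H$ both sides are $0$. Let $t\le H$, $i=i_t$, and $s=s(i,t)$.

If the strategy stays idle, then $\tau_t=\tau_{t+1}$ or $i\in A$. In both cases $\lambda_t(A)-\lambda_{t+1}(A)=\tau_t-\tau_{t+1}$, so
\[
W_t(A)=W_{t+1}(A)\ge\tau_{t+1}-\lambda_{t+1}(A)=\tau_t-\lambda_t(A).
\]

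If the strategy inspects box $i$, then $\tau_t=Q_{it}$ and $i\notin A$. Later rewards are independent of $V_{it}$, so
\begin{align*}
W_t(A)&=\EX\big[V_{it}\,\mathbf 1\{V_{it}>\tau_s\}\big]+\Pr[V_{it}\le\tau_s]\;W_s(A\cup\{i\})-\bar c_i(t)\\
&\ge\EX\big[\max\{V_{it},\tau_s\}\big]-\bar c_i(t)-\lambda_s(i)-\lambda_s(A)\\
&\ge Q_{it}-\lambda_t(A)\;=\;\tau_t-\lambda_t(A).
\end{align*}
The first inequality uses the induction hypothesis and the non-negativity of the prices. The second uses \eqref{eq:Q} together with $\lambda_s(i)\le\lambda_{t+1}(i)$ and $\lambda_s(A)\le\lambda_t(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The strategy is feasible, because it never repeats a box and waits for each inspection to end. By Lemmata~\ref{lem:upper} and~\ref{lem:lower}, every strategy $\pi$ satisfies $\EX[u(\pi)]\le3\tau_1\le3\,\EX[u(\PS)]$. Each of the $H$ steps of Definition~\ref{def:recursion} takes $n$ expectations and $O(n)$ further operations, and the forward pass has at most $H$ iterations.
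\end{proof}

\section{Two Special Cases and a Tight Example}\label{sec:special}

The proof of the main theorem is complete. We now record what it gives for two restrictions of the model, and show that the analysis of $\PS$ cannot be improved in general.

\subsection{Instant Inspection and Time Slots}\label{subsec:slots}

Theorem~\ref{thm:main} applies directly to \emph{instant inspection}, where $p_i=0$ for all $i$. In the variant with \emph{time slots}, box $i$ may moreover be inspected only in the rounds of a given set $\Phi_i\subseteq[H]$.

\begin{corollary}
A $3$-approximation for Pandora's Box With Time Slots can be computed efficiently.
\end{corollary}

\begin{proof}
Set $V_{it}=0$ for $t\notin\Phi_i$ and drop the slot constraints. Strategies that respect the slots keep their utility. If $V_{it}$ is identically zero, then $Q_{it}\le\tau_{s(i,t)}\le\tau_{t+1}$, so $\PS$ does not inspect box $i$ in round $t$. Thus $\PS$ respects the slots, and Theorem~\ref{thm:main} gives the claim.
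\end{proof}

\subsection{Pandora's Box Over Time With Commitment}

Here $\bar v_i(x,d)=0$ for all $d>0$, while costs, distributions, and processing times are arbitrary.

\begin{corollary}
On instances with commitment, $\PS$ is a $2$-approximation.
\end{corollary}

\begin{proof}
Fix a strategy $\pi$. Let $s^*=s(i,t)$ for its last inspection $(i,t)$, and let $s^*=1$ if it inspects nothing. Only the last reward can have positive value when $\pi$ halts. Hence \eqref{eq:pointwise} and \eqref{eq:three} hold with the leading $\tau_1$ replaced by the random variable $\tau_{s^*}$. All occupied rounds precede $s^*$, so the first sum in \eqref{eq:three} is at most $\tau_1-\tau_{s^*}$. This gives $\EX[u(\pi)]\le2\tau_1$, and Lemma~\ref{lem:lower} finishes the proof.
\end{proof}

\subsection{Tightness of the Analysis}

Take $n=H=3$, with no costs, processing times, or discounting, and fix $\varepsilon\in(0,1)$. Let $V_{11}=1$. Let each of $V_{22},V_{23},V_{33}$ equal $1/\varepsilon$ with probability $\varepsilon$ and $0$ otherwise, and let all other rewards be $0$. The recursion gives $i_3=2$ and $\tau_3=\lambda_3(2)=1$. Then $Q_{22}=1-\varepsilon$ and $Q_{11}=1$, so $\tau_1=\tau_2=1$. Thus $\PS$ inspects only box $2$, in round $3$, and earns $1$ in expectation. Inspecting box $t$ in round $t$ for $t=1,2,3$ earns $2-\varepsilon+(1-\varepsilon)^2$, which tends to $3$ as $\varepsilon\to0$.

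\section{Conclusions}

A constant approximation for Pandora's Box Over Time needs only the recursion of optimal stopping and one price per box. The resulting factor is $3$. Strategies that accept or discard each reward on the spot cannot beat $2$ against an unrestricted optimum, even with deadlines alone, and in that case $2$ is attained \citep{Qin26}. We leave open whether a factor of $2$ can be attained efficiently with arbitrary processing times.

\appendix

\section{Computational Details}\label{app:computation}

\noindent\textbf{The Value Oracle.}
The oracle of \citet{Amanatidis25} takes an instance, its reservation values, and a set of boxes, and returns the expected maximum of their capped rewards $Y=\min\{V,r\}$. Here the reservation value $r$ of a box with reward $V$ and cost $c$ satisfies $\EX[(V-r)^+]=c$. To evaluate \eqref{eq:Q}, query the oracle on two boxes: one with $(V,c)=(V_{it},\bar c_i(t))$, and a free one with the sure reward $x=\tau_{s(i,t)}$. The answer is $\EX[\max\{Y,x\}]$, and we use it in place of $\EX[\max\{V,x\}]-c$.

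If $r\ge x$, these two numbers are equal, because $\max\{V,x\}=\max\{Y,x\}+(V-r)^+$. If $r<x$, both are at most $x\le\tau_{t+1}$, so neither can raise the threshold. The thresholds, prices, and inspections are therefore unchanged, and $nH$ oracle calls suffice.

\smallskip
\noindent\textbf{Size of the Numbers.}
Suppose that the costs and the finitely supported distributions are listed as rational numbers, and let $D$ be the product of their denominators. By backward induction, $\tau_t$ and $\lambda_t(i)$ are integer multiples of $D^{-(H+2-t)}$ for $t\le H+1$, and they lie between $0$ and the largest possible reward. They thus have polynomial bit length, and $\PS$ is computed exactly in polynomial time.

\end{document}
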